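\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bs}{\backslash}
\newcommand{\Fi}{F_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title[A counting proof of the genus formula]
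{A counting proof of the genus formula for modular curves of
$\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Papikian's formula for the genus of modular
curves of $\cD$-elliptic sheaves. After uniformization at infinity,
the formula reduces to two elementary counts in a maximal quaternion
order.
\end{abstract}

\maketitle

\section{Introduction}

The genus of a Shimura curve is classically computed from a volume
and a number of elliptic points.

Over $\F_q(T)$, the counterparts of Shimura curves are the modular
curves of $\cD$-elliptic sheaves of Laumon, Rapoport and Stuhler
\cite{LRS}. Their genus was found by Papikian
\cite[Thm.~5.4]{PapGenus}. He obtains the main term from the
uniformization at infinity, Serre's Euler-Poincar\'e measure and an
adelic volume formula. He counts the elliptic points in finite
characteristic, using a Honda-Tate theory, a Deuring correspondence
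for supersingular $\cD$-elliptic sheaves, and the mass and class
number formulas of \cite{DvG}. Proper base change and the
Riemann-Hurwitz formula then join the two calculations. Later, in
\cite{PapTrees} and \cite{PapLocal}, he combined the genus formula
with Eichler's formula for optimal embeddings to describe the quotient
of the Bruhat-Tits tree by the unit group of a maximal order.

In this note we go in the opposite direction: we count the edges and
the terminal vertices of the quotient graph directly, and read off the
genus (Theorem \ref{thmGenus}). The edges are counted by showing that
the left ideals whose norm has a given large even degree are
distributed among them in exactly equal shares. The terminal vertices
are counted by means of the divisors of the discriminant. The argument
is the same for all $q$, odd or even. We quote the uniformization
theorem, the general fact that the genus of a uniformized curve is the
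first Betti number of its graph, and four textbook properties of
quaternion algebras. We need no volume, mass or embedding number
formula, no zeta-function, and no reduction of the curve at a finite
place.

Several of the ideas are older. Counting ideals once locally and once
as lattice points is Dirichlet's method, which was applied to
quaternion orders by Hey and Eichler; cf.\ \cite{Eichler}. Here the
lattice point count has no error term, and so no limit has to be
taken. Lemma \ref{lemStab} and the link between terminal vertices and
torsion elements are due to Papikian \cite[\S3]{PapTrees}; we prove
both again. The parametrization by divisors is a global form of the
classical action of the normalizer of an order on optimal embeddings;
cf.\ \cite[Ch.~II.3, III.5]{Vigneras}.

Section \ref{SecNot} sets up the notation and lists what we need about
quaternion algebras. Section \ref{SecUnif} states the two geometric
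theorems which we quote. The counts are carried out in Section
\ref{SecGraph}, and Section \ref{SecGenus} deduces the formula.

\section{Notation}\label{SecNot}

Put $A=\F_q[T]$, $F=\F_q(T)$ and $C=\mathbb{P}^1_{\F_q}$. A place $x$
of $F$ has completion $F_x$, with ring of integers $\cO_x$,
uniformizer $\varpi_x$, and residue field of order $q_x=q^{\deg(x)}$.
At $\infty$ we use the uniformizer $\pi=1/T$ and the absolute value
with $|T|=q$. We write $\C_\infty$ for the completed algebraic closure
of $\Fi$, and $\A^\infty$ for the ring of finite adeles.

Throughout, $D$ is a quaternion division algebra over $F$ which is
split at $\infty$, and we identify $D\otimes_F\Fi$ with $\M_2(\Fi)$.
Let $R\neq\emptyset$ be its set of ramified places, and let $\fr\in A$
be the product of the corresponding monic primes. Put
$$
d=\deg(\fr),\qquad \varphi(\fr)=\#(A/\fr A)^\times=\prod_{x\in R}(q_x-1).
$$
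Set $\wp(R)=1$ if all places in $R$ have odd degree, and $\wp(R)=0$ if
not. The canonical involution, reduced trace and reduced norm of $D$
are written $\la\mapsto\bar\la$, $\Tr$ and $\Nr$, and
$\langle\la,\mu\rangle=\Tr(\la\bar\mu)$.

Let $\cD$ be any sheaf of maximal $\cO_C$-orders in $D$. Then
$\La=H^0(C-\infty,\cD)$ is a maximal $A$-order. Put
$\La_x=\La\otimes_A\cO_x$ and $\G=\La^\times$. The following facts are
standard; see Chapters II.1, II.2, III.3 and III.5 of \cite{Vigneras}.

\begin{enumerate}
\item[(Q1)] For finite $x\notin R$ we have $\La_x\cong\M_2(\cO_x)$.
For $x\in R$, the map $\ord_x\circ\Nr$ is a valuation on $D\otimes_F
F_x$ with value group $\Z$ and valuation ring $\La_x$.
\item[(Q2)] If $\omega_1,\dots,\omega_4$ is an $A$-basis of $\La$,
then $\det(\langle\omega_i,\omega_j\rangle)\in\F_q^\times\,\fr^2$.
\item[(Q3)] A separable quadratic field extension of $F$ embeds into
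$D$ if and only if no place of $R$ splits in it.
\item[(Q4)] Every one-sided fractional ideal of $\La$ is principal.
\end{enumerate}
The last fact is Eichler's consequence of strong approximation. It
applies because $D$ is split at $\infty$ and $A$ is a principal ideal
domain.

\section{Modular curves and their uniformization}\label{SecUnif}

For a non-empty finite closed subscheme $I$ of $C-R-\infty$, let
$X^\cD_{I,F}$ be the smooth projective curve over $F$ which classifies
$\cD$-elliptic sheaves with level-$I$ structure, up to shift of
indices \cite{LRS}. Let $\cK=\prod_{x\neq\infty}\La_x^\times$, and let
$\cK_I\subset\cK$ be the kernel of reduction modulo $I$. The curve we
study is the coarse moduli scheme over $F$ of $\cD$-elliptic sheaves
without level structure:
$$
X^R=X^\cD_{I,F}/(\cK/\cK_I).
$$

Let $\Omega=\C_\infty-\Fi$ be the Drinfeld half-plane. The
uniformization theorem of Blum and Stuhler \cite[Thm.~4.4.11]{BS}
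reads as follows.

\begin{thm}\label{thmBS}
There is a $\cK/\cK_I$-equivariant isomorphism of rigid-analytic
spaces
$$
X^\cD_{I,F}(\C_\infty)\cong
D^\times\bs\bigl(\Omega\times(D\otimes_F\A^\infty)^\times/\cK_I\bigr).
$$
\end{thm}

By (Q4) we have $(D\otimes_F\A^\infty)^\times=D^\times\cK$. Since
$D^\times\cap\cK=\G$, dividing by $\cK/\cK_I$ gives
\begin{equation}\label{eqUnif}
X^R(\C_\infty)\cong\G\bs\Omega.
\end{equation}

Let $\cT$ be the Bruhat-Tits tree \cite[Ch.~II.1]{Serre}. Its vertices
are the homothety classes $[L]$ of $\cO_\infty$-lattices in $\Fi^2$,
and the edges at $[L]$ correspond to the $q+1$ lines in $L/\pi L$. All
edges in this note are unoriented. The group
$$
G=\{s\in\GL_2(\Fi):|\det s|=1\}
$$
contains $\G$, acts on $\cT$ without inversion, and is transitive on
the edges. The stabilizer of $[L]$ in $G$ is $\GL(L)$. The stabilizer
of the standard edge $e_0$ is the group $J$ of matrices in
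$\GL_2(\cO_\infty)$ which are upper triangular modulo $\pi$.

The next theorem is due to Mumford for torsion-free groups and to
Kurihara in general; see \cite[Prop.~3.2]{Kurihara}, and
\cite[\S2]{PapLocal} for this formulation.

\begin{thm}\label{thmMK}
Let $\Delta$ be a discrete subgroup of $\PGL_2(\Fi)$ which acts on
$\cT$ without inversion and with finite quotient. Then
$\Delta\bs\Omega$ is a smooth connected projective curve, whose genus
is the first Betti number of $\Delta\bs\cT$.
\end{thm}

\section{The quotient graph}\label{SecGraph}

Let $E$ be the number of edges of $\G\bs\cT$, and let $V_1$ be the
number of its terminal vertices, i.e., vertices of degree $1$. For a
vertex $v=[L]$ of $\cT$, put $k_v=\La\cap\End_{\cO_\infty}(L)$. The
stabilizer of $v$ in $\G$ is $k_v^\times$.

\begin{lem}\label{lemStab}
The ring $k_v$ is a field with $q$ or $q^2$ elements, and the image of
$v$ in $\G\bs\cT$ has degree $q+1$ or $1$, respectively. The
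stabilizer in $\G$ of every edge is $\F_q^\times$.
\end{lem}

\begin{proof}
An $A$-basis of $\La$ is an $\Fi$-basis of $\M_2(\Fi)$, so $\La$ is
discrete and $k_v$ is finite. A finite subring of $D$ is a field. This
field contains $\F_q$, and $L/\pi L$ is a vector space over it with
$q^2$ elements. So either $k_v=\F_q$, and then $k_v^\times$ fixes all
edges at $v$; or $L/\pi L$ is one-dimensional over $k_v$, and then
$k_v^\times/\F_q^\times$ permutes the edges at $v$ simply
transitively.
\end{proof}

By the \textit{norm} of a non-zero left ideal $\La\la\subset\La$ we
mean the monic generator of $\Nr(\la)A$.

\begin{lem}\label{lemIdeals}
For monic $f\in A$, the number of left ideals of norm $f$ is
$\sum|a|$, the sum being over the monic divisors $a$ of $f$ which are
prime to $\fr$. In particular, if $f$ divides $\fr$, there is exactly
one such ideal.
\end{lem}

\begin{proof}
To give a non-zero left ideal of $\La$ is to give left ideals of
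finite index in all the $\La_x$, almost all equal to $\La_x$. So we
may count locally, using (Q1). Let $n=\ord_x(f)$. For $x\in R$ there
is one ideal whose generator has valuation $n$. For $x\notin R$, row
reduction gives each of the ideals in question a unique generator
$$
\begin{pmatrix}\varpi_x^{n-i}&c\\0&\varpi_x^{i}\end{pmatrix},
\qquad 0\leq i\leq n,
$$
with $c$ in a fixed set of representatives modulo $\varpi_x^i$. There
are $1+q_x+\dots+q_x^n$ of these. The product of the local numbers is
the stated sum.
\end{proof}

\begin{thm}\label{thmEdges}
The graph $\G\bs\cT$ is finite, and $E=\varphi(\fr)/(q-1)^2$.
\end{thm}

\begin{proof}
For an integer $m\geq d$, let $S_m$ be the set of left ideals whose
norm has degree $2m$. A monic $a$ of degree at most $2m$ divides
$q^{2m}/|a|$ monic polynomials of degree $2m$. Hence, by Lemma
\ref{lemIdeals}, each such $a$ prime to $\fr$ contributes $q^{2m}$ to
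$\#S_m$. Every residue class modulo $\fr$ contains $q^{2m+1-d}$
polynomials of degree at most $2m$, so the number of these $a$ is
$q^{2m+1-d}\varphi(\fr)/(q-1)$. Thus
\begin{equation}\label{eqTotal}
\#S_m=q^{4m+1-d}\,\frac{\varphi(\fr)}{q-1}.
\end{equation}

Now map $S_m$ to the set of edges of $\G\bs\cT$ by
$$
\La\la\longmapsto\G\la e_0.
$$
Fix an edge $e=se_0$ of $\cT$, with $s\in G$. An ideal in $S_m$ maps
to $\G e$ exactly when it has a generator $\la$ with $\la e_0=e$. By
Lemma \ref{lemStab}, it then has $q-1$ such generators. The conditions
$\deg\Nr(\la)=2m$ and $\la e_0=e$ together say that $\la\in T^msJ$.
So the fibre over $\G e$ has $\#(\La\cap T^msJ)/(q-1)$ elements.

To count these lattice points, take the additive Haar measure on
$\M_2(\Fi)$ which gives $\M_2(\cO_\infty)$ volume $1$. Choose an
$A$-basis $\omega_1,\dots,\omega_4$ of $\La$ and put
$P=\bigoplus\pi\cO_\infty\omega_i$. Since $\Fi=A\oplus\pi\cO_\infty$,
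every coset of $P$ in $\M_2(\Fi)$ contains exactly one point of $\La$.
The four matrix units have Gram determinant $\pm1$, so by (Q2) the
determinant of the $\omega_i$ with respect to them has absolute value
$q^d$. Hence $\Vol(P)=q^{d-4}$.

The set $J$ is a union of $q(q-1)^2$ cosets of $\pi\M_2(\cO_\infty)$.
So $T^msJ$ is a union of $q(q-1)^2$ cosets of the group
$T^{m-1}s\M_2(\cO_\infty)$. This group has volume $q^{4m-4}$, and it
contains $P$ once $m$ is large. For such $m$,
\begin{equation}\label{eqFibre}
\frac{\#(\La\cap T^msJ)}{q-1}=\frac{\Vol(T^msJ)}{(q-1)\Vol(P)}
=q^{4m+1-d}\,(q-1).
\end{equation}

By (\ref{eqTotal}) and (\ref{eqFibre}), the fibre over any given edge
makes up exactly the fraction $(q-1)^2/\varphi(\fr)$ of $S_m$, for all
large $m$. Hence no finite set of edges has more than
$\varphi(\fr)/(q-1)^2$ elements, and the graph is finite. We may
therefore choose one $m$ which works for all edges. The fractions then
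add up to $1$.
\end{proof}

\begin{thm}\label{thmTerminal}
$V_1=2^{\#R-1}\wp(R)$.
\end{thm}

\begin{proof}
Fix a monic irreducible quadratic polynomial $h$ over $\F_q$, and let
$Z\subset\G$ be the set of its roots in $\La$. An element $\eta\in Z$
preserves the lattice $\cO_\infty^2+\eta\cO_\infty^2$, so it lies in
some $k_v$. It fixes no edge of the tree, by Lemma \ref{lemStab}, so
$v$ is unique. A field $k_v$ contains two elements of $Z$ if the image
of $v$ is terminal, and none otherwise. These two are not
$\G$-conjugate, because a conjugating element would fix $v$ and so lie
in the commutative ring $k_v$. Hence $Z$ consists of $2V_1$ conjugacy
classes.

In $\F_{q^2}F$, places of even degree split and places of odd degree
are inert. If $\wp(R)=0$, then $Z$ is empty by (Q3), and we are done.
Assume $\wp(R)=1$. Then $h$ has a root $\xi\in D$, by (Q3). Write
$\La+\La\xi=\La\delta$, using (Q4). This module is stable under right
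multiplication by $\xi$, so $\zeta=\delta\xi\delta^{-1}$ lies in $Z$.
The ring $B=A[\zeta]\cong\F_{q^2}[T]$ is a principal ideal domain, and
$\La$ is a free right $B$-module of rank $2$. We will match the
conjugacy classes in $Z$ with the $2^{\#R}$ monic divisors of $\fr$.

For $\eta\in Z$, put
$$
M_\eta=\{\la\in\La:\eta\la=\la\zeta\}.
$$
Left multiplication by $\eta$ is a $B$-linear operator on $\La$,
annihilated by $h(t)=(t-\zeta)(t-\bar\zeta)$. Its eigenspaces are
$M_\eta$ and $M_{\bar\eta}$. As $\zeta-\bar\zeta\in B^\times$, their
direct sum is $\La$. Neither is all of $\La$, since $\zeta$ is not
central. Hence
$$
M_\eta=\alpha B,\qquad M_{\bar\eta}=\beta B,\qquad
\La=\alpha B\oplus\beta B
$$
with $\alpha,\beta\neq0$. The two summands are orthogonal: for
$\la\in M_\eta$ and $\mu\in M_{\bar\eta}$ we have
$$
\langle\la\zeta,\mu\rangle=\langle\eta\la,\mu\rangle
=\langle\la,\bar\eta\mu\rangle=\langle\la,\mu\zeta\rangle
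=\langle\la\bar\zeta,\mu\rangle,
$$
and $M_\eta(\zeta-\bar\zeta)=M_\eta$. So the Gram matrix of the
$A$-basis $\alpha,\alpha\zeta,\beta,\beta\zeta$ is block diagonal,
with blocks $\Nr(\alpha)H$ and $\Nr(\beta)H$, where $H\in\M_2(\F_q)$
is the Gram matrix of $1,\zeta$. Now (Q2) gives
$$
\Nr(\alpha)\Nr(\beta)\in\F_q^\times\,\fr.
$$
Thus the monic generator $\nu(\eta)$ of $\Nr(\alpha)A$ divides $\fr$.
It does not depend on the choice of $\alpha$. It depends only on the
conjugacy class of $\eta$, since
$M_{\gamma\eta\gamma^{-1}}=\gamma M_\eta$ for $\gamma\in\G$.

The map $\nu$ is injective on conjugacy classes. Indeed, by Lemma
\ref{lemIdeals}, $\nu(\eta)$ determines the ideal $\La\alpha$. So it
determines $\alpha$ up to left multiplication by $\G$, and
$\eta=\alpha\zeta\alpha^{-1}$ up to conjugation.

For surjectivity, let $f$ be a monic divisor of $\fr$, and let
$\La\la$ be the ideal of norm $f$. Conjugation by $\la$ preserves
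every $\La_x$: for $x\notin R$ because $\la\in\La_x^\times$, and for
$x\in R$ by (Q1). Hence $\eta=\la\zeta\la^{-1}$ lies in $Z$. As
$\la\in M_\eta=\alpha B$, we can write $\la=\alpha b$ with $b\in B$,
and $b\bar b$ divides $\fr$. The prime factors of $\fr$ stay prime in
$B$, so a prime factor of $b$ would be one of them, and its square
would divide $\fr$. Since $\fr$ is square-free, $b$ is a unit, and
$\nu(\eta)=f$.
\end{proof}

\section{Genus formula}\label{SecGenus}

It remains to apply Euler's formula to the graph.

\begin{thm}\label{thmGenus}
The genus of $X^R$ is
$$
g(X^R)=1+\frac{1}{q^2-1}\prod_{x\in R}(q_x-1)
-\frac{q}{q+1}\cdot2^{\#R-1}\cdot\wp(R).
$$
\end{thm}

\begin{proof}
The subgroup $\G/\F_q^\times$ of $\PGL_2(\Fi)$ acts on $\cT$ without
inversion. It is discrete because its vertex stabilizers are finite,
and its quotient graph is finite by Theorem \ref{thmEdges}. Let $V$ be
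the number of vertices of this graph. By (\ref{eqUnif}) and Theorem
\ref{thmMK}, $g(X^R)=1+E-V$. Summing the degrees given by Lemma
\ref{lemStab}, we get $2E=(q+1)V-qV_1$. Therefore
$$
g(X^R)=1+\frac{q-1}{q+1}\,E-\frac{q}{q+1}\,V_1.
$$
Now insert the values of $E$ and $V_1$ from Theorems \ref{thmEdges}
and \ref{thmTerminal}.
\end{proof}

\begin{rem}
If $R$ consists of two places, of degrees $1$ and $2$, then $E=q+1$,
$V_1=0$ and $g(X^R)=q$. If $q=4$ and $\fr=T^4-T$, then $E=9$, $V_1=8$
and $g(X^R)=0$. These numbers agree with the graphs drawn in
\cite[\S3]{PapTrees}, which were deduced there from the genus formula.
\end{rem}

\end{document}
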